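\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\gt}{\mathfrak}
\newcommand{\q}{\mathfrak q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ind}{\mathsf{ind\,}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\un}{\underline}
\newcommand{\bbk}{\Bbbk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Seaweeds and meander graphs in all types and in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev and Yakimova expressed the index of a seaweed subalgebra of $\gt{sp}_{2n}$ through a meander graph. Their formula is a graphical form of the Tauvel--Yu--Joseph formula, which is known in characteristic zero for finite and untwisted affine types. We prove the latter formula for the finite-dimensional seaweeds attached to an arbitrary generalised Cartan matrix, symmetrisable or not, in every characteristic other than $2$. In particular, the type-{\sf C} meander formula holds if and only if the characteristic is not $2$.

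We also answer a question of Panyushev and Yakimova: the number of standard Frobenius seaweeds in $\gt{sl}_n$ is a strictly increasing function of $n$. This number is asymptotic to $c\lambda^n$ for some $c>0$ and $\lambda>5/3$.
\end{abstract}
\maketitle

\section{Introduction}

For a finite-dimensional Lie algebra $\q$ and $f\in\q^*$, let $\q^f$ be the kernel of the form $\Phi_f(x,y)=f([x,y])$. The least value of $\dim\q^f$ is the {\it index} $\ind\q$, and $\q$ is {\it Frobenius} if its index vanishes. A {\it seaweed} is the intersection of two parabolic subalgebras whose sum is the ambient algebra \cite{dk,P}. Dergachev and Kirillov \cite{dk} read off the index of a seaweed in $\gt{gl}_n$ from a planar graph. Panyushev and Yakimova did the same in types {\sf B} and {\sf C} \cite{PYC} (see also \cite{CHM}), and later in type {\sf D} \cite{PYD}. A formula covering all simple Lie algebras was conjectured by Tauvel and Yu \cite{TY}, who proved one inequality, and was established by Joseph \cite{J1}. Joseph extended it to untwisted affine algebras \cite{J2}, and Yakimova \cite{Y} translated it into graphs in affine types {\sf A} and {\sf C}. All this work is in characteristic zero.

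Our main result, Theorem~\ref{main}, removes the restrictions on the type and allows every odd characteristic. It includes twisted affine, indefinite and non-symmetrisable Cartan matrices, and bad primes such as $3$ in type ${\sf G}_2$. The remaining prime $2$ is a true exception. The proof does not use the known cases. The cascade of orthogonal roots reduces the problem to the vanishing of a small skew form, and we obtain this vanishing by degenerating double cosets in an auxiliary semisimple group.

It is shown in \cite{PYC} that the number of standard Frobenius seaweeds in $\gt{sp}_{2n}$ grows strictly with $n$. For $\gt{sl}_n$ the question is left open there, even when $n$ is compared with $n+2$. In Section~\ref{count} we prove strict growth at every step and find the form of the asymptotics. The proof of strict growth takes as input the published values of these numbers for $n\le33$ \cite{oeis}. Earlier, Duflo and Yu \cite{DY} counted the Frobenius seaweeds having almost the maximal number of blocks. Lu \cite{Lu} applied renewal theory, with a different decomposition, to the index of a random seaweed.

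Throughout, $\bbk$ is algebraically closed and $\operatorname{char}\bbk\ne2$, unless we say otherwise.

\section{Seaweeds and their graphs}

Fix a generalised Cartan matrix indexed by a finite set $\Pi$. Fix also a torus $H$ over $\bbk$ with characters $\alpha$ and cocharacters $\alpha^\vee$ ($\alpha\in\Pi$) whose pairings $\langle\beta,\alpha^\vee\rangle$ are the entries of the matrix. No linear independence is assumed. We regard roots as elements of the free lattice $\mathbb Z\Pi$ and write $\bar\gamma$ for the image of $\gamma$ in $\h^*$, where $\h=\operatorname{Lie}H$.

A subset $S\subset\Pi$ of finite type determines a connected reductive group $L_S$ with maximal torus $H$. Let $\Delta_S^+$ be its set of positive roots, $w_S$ the longest element of its Weyl group, and $i_S=-w_S$ the resulting involution of $S$.

Let $S,T\subset\Pi$ be of finite type and put $J=S\cap T$. Then $L_J$ is a Levi subgroup of a standard parabolic $M_S\rtimes L_J\subset L_S$ and of an opposite-standard parabolic $M_T^-\rtimes L_J\subset L_T$. The {\it seaweed} $\q=\q(S,T)$ is the Lie algebra of $Q=(M_S\times M_T^-)\rtimes L_J$. Thus
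\[
\q=\gt n_S\oplus\h\oplus\gt n_T^-,
\]
where $\gt n_S$ and $\gt n_T^-$ have Chevalley bases $e_\gamma$ indexed by $\Delta_S^+$ and $-\Delta_T^+$. This construction gives all standard seaweeds of reductive groups. In characteristic zero it gives all finite-dimensional intersections of a standard and an opposite-standard parabolic in a Kac--Moody algebra.

The {\it meander graph} $\Gamma=\Gamma(S,T)$ has vertex set $\Pi$.
\begin{itemize}
\item Each orbit $\{\alpha,i_S\alpha\}$ in $S$ gives an upper arc, which is a loop if $i_S\alpha=\alpha$.
\item Each orbit of $i_T$ in $T$ gives a lower arc or loop in the same way.
\item A vertex outside $S$ has a free upper end, and a vertex outside $T$ has a free lower end.
\end{itemize}
These orbits go back to Joseph \cite{J1}, and such graphs are used in finite type in \cite{CCHM}. A component of $\Gamma$ is a cycle or a segment, and each of the two ends of a segment is a loop or is free. Let $c$ be the number of cycles and $s_j$ the number of segments with $j$ loops. The number of arcs, loops included, is
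\begin{equation}\label{arcs}
k=|\Pi|+s_2-s_0 .
\end{equation}
Let $E_S\subset\h^*$ be spanned by the images of $\alpha+i_S\alpha$, $\alpha\in S$, and define $E_T$ likewise.

\begin{thm}\label{main}
For every generalised Cartan matrix, every $H$, and all $S,T$ of finite type,
\begin{equation}\label{tyj}
\ind\q=\dim\h+\dim E_S+\dim E_T-2\dim(E_S+E_T).
\end{equation}
If the $\bar\alpha$, $\alpha\in\Pi$, are linearly independent, then
\begin{equation}\label{graph}
\ind\q=\dim\h-|\Pi|+2c+s_0+s_2 .
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let $G$ be a simple algebraic group over $\bbk$. Suppose that $\operatorname{char}\bbk$ does not divide the index of the root lattice in the character lattice. Then each standard seaweed in $\operatorname{Lie}G$ has the same index as in characteristic zero. In particular, the meander formulas of \cite{PYC,PYD} hold for $Sp_{2n}$ and $SO_n$ in every odd characteristic.
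\end{cor}

Indeed, \eqref{graph} applies, and its right-hand side does not involve $\bbk$.

\begin{ex}
Let $\Pi=\{\alpha,\beta,\gamma,\delta\}$ be a square in which $S=\{\alpha,\gamma,\beta\}$ has type ${\sf C}_3$ and $T=\{\alpha,\delta,\beta\}$ has type ${\sf A}_3$, with middle nodes $\gamma$ and $\delta$. The matrix is invertible and not symmetrisable. The graph consists of the segment $\{\alpha,\beta\}$ with two loops and the segments $\{\gamma\}$, $\{\delta\}$ with one loop each. So for $H$ of adjoint type the $19$-dimensional algebra $\q$ has index $1$.
\end{ex}

\begin{rmk}\label{two}
In characteristic $2$, the highest root vector is central in a Borel subalgebra of $\gt{sp}_{2n}$, although the formula of \cite{PYC} gives index $0$. For $n=1$ this subalgebra is abelian of dimension $2$, so \eqref{tyj} fails as well.
\end{rmk}

\section{The index of a seaweed}

\subsection{Reduction to a form on the cascade}
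We choose a subset $K_S\subset\Delta_S^+$ componentwise. Outside type ${\sf G}_2$ we take Kostant's cascade: the highest root, followed by the cascade of the roots orthogonal to it. In type ${\sf G}_2$, with short simple root $\alpha$ and long simple root $\beta$, we take $\{2\alpha+\beta,\,3\alpha+2\beta\}$. This change avoids the structure constant $3$. We need two properties.

{\sf (a)} For each $\gamma\in\Delta_S^+\setminus K_S$ there is exactly one $\gamma'\in\Delta_S^+\setminus K_S$ with $\gamma+\gamma'\in K_S$. The corresponding structure constant is $\pm1$ or $\pm2$.

{\sf (b)} The $\bar\beta$, $\beta\in K_S$, form a basis of $E_S$. The functions $\alpha\mapsto\langle\beta,\alpha^\vee\rangle$, $\beta\in K_S$, form a basis of the space of $i_S$-invariant functions $S\to\bbk$.

For the cascade, (a) is the usual partition of $\Delta_S^+$ into Heisenberg sets \cite{J77,TY}. Property (b) holds because $\langle\beta,\beta'^\vee\rangle=2\delta_{\beta\beta'}$ and $w_S$ is the product of the reflections in the cascade roots. In type ${\sf G}_2$, the pairs in (a) are $\{\alpha,\alpha+\beta\}$ and $\{\beta,3\alpha+\beta\}$. There (b) holds because our two roots generate the root lattice, which is also the weight lattice.

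Put $K=K_S\sqcup(-K_T)$, so that $|K|=k$. Let $U\subset\q$ be spanned by the $e_\gamma$ with $\gamma\notin K$, and let $\Sigma\subset\q^*$ be the annihilator of $U$. Let $\Sigma^\circ$ consist of those $f\in\Sigma$ for which $\Phi_f|_U$ is nondegenerate and $f(e_\beta)\ne0$ for all $\beta\in K$.

Given $f\in\Sigma^\circ$ and $v\in\bbk^K$, let $\hat v$ be the unique element of $\sum_\beta v_\beta e_\beta/f(e_\beta)+U$ that is $\Phi_f$-orthogonal to $U$. Define
\[
C_f(v,v')=\Phi_f(\hat v,\hat v'),\qquad \wt(v)=\sum_\beta v_\beta\bar\beta\in\h^*,\qquad N=\ker\wt .
\]
By (b), $N\simeq E_S\cap E_T$. The next lemma follows the method of Tauvel and Yu \cite{TY}.

\begin{lm}\label{slice}
The set $Q\cdot\Sigma^\circ$ is dense in $\q^*$. For $f\in\Sigma^\circ$,
\begin{equation}\label{stab}
\q^f=\{x+\hat v\mid x\in\h,\ v\in N,\ \langle x,\wt(\cdot)\rangle+C_f(v,\cdot)=0\},
\end{equation}
and $\dim\q^f=\dim\h-k+\dim N+\dim\ker(C_f|_N)$.
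\end{lm}
\begin{proof}
Define $f\in\Sigma$ by $f|_\h=0$ and $f(e_\beta)=t^{|\operatorname{ht}\beta|}$. Write $\Phi_f|_U$ in the basis $t^{-|\operatorname{ht}\gamma|}e_\gamma$. An entry indexed by two roots of opposite signs is a multiple of a negative power of $t$. The other entries do not depend on $t$, and by (a) they form an invertible matrix. So the determinant is a polynomial in $t^{-1}$ with nonzero constant term, and $\Sigma^\circ\ne\varnothing$.

For $f\in\Sigma^\circ$ we have $U\cdot f+\Sigma=\q^*$. Hence the action map $Q\times\Sigma\to\q^*$ has surjective differential at $(1,f)$ and is dominant.

The orthogonal complement of $U$ consists of the vectors $x+\hat v$ with $x\in\h$. We have $\Phi_f(\h,\h)=0$ and $\Phi_f(x,\hat v)=\langle x,\wt(v)\rangle$, which gives \eqref{stab}. The equation for $x$ is solvable exactly when $C_f(v,N)=0$. Its solutions then form an affine space of dimension $\dim\h-(k-\dim N)$.
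\end{proof}

We thus have to show that $C_f|_N=0$. Since $N$ may grow on reduction modulo a prime, we work with a larger space that does not.

Replace $L_J$ in the definition of $Q$ by the simply connected cover of its derived group. We get a group $Q_\circ$ with Lie algebra $\q_\circ=\gt n_S\oplus\h_\circ\oplus\gt n_T^-$, where $\h_\circ$ has basis $\alpha^\vee$, $\alpha\in J$. This Lie algebra is defined over $\mathbb Z$, is independent of $H$, and maps naturally to $\q$. Lemma~\ref{slice} and its proof apply to $\q_\circ$, with $N$ replaced by
\[
N_\circ=\{v\in\bbk^K\mid \langle\alpha^\vee,\wt(v)\rangle=0\text{ for all }\alpha\in J\}\supset N .
\]
The form $C_f$ depends only on the pull-back of $f$ to $\q_\circ$.

By (b), an element of $N_\circ$ amounts to an $i_S$-invariant function on $S$ and an $i_T$-invariant function on $T$ that agree on $J$. Therefore, in every characteristic under consideration, $\dim N_\circ$ equals the number $d$ of components of $\Gamma$ lying in $S\cup T$.

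\begin{prop}\label{key}
For every $f\in\Sigma^\circ$, the form $C_f$ vanishes on $N_\circ$.
\end{prop}

\subsection{Double cosets}\label{double}
In this subsection $\bbk=\mathbb C$, $\Pi=S\cup T$, and $H$ has character lattice $\mathbb Z\Pi$. Let $\g_S,\g_T,\gt l$ be the semisimple Lie algebras of types $S,T,J$. Then $\q\subset\g_S\oplus\g_T$ is the fibre product over $\gt l$ of a standard parabolic of $\g_S$ and an opposite-standard parabolic of $\g_T$, and $\q_\circ\subset\q$.

\begin{lm}\label{lower}
For every $f\in\q^*$ we have $\dim(\q^f\cap\q_\circ)\ge2c+s_2$.
\end{lm}
\begin{proof}
{\it Step 1: an auxiliary group.} Let $X$ be a connected component of $S$ or of $T$. It gives a simple summand $\g_X$ of $\g_S\oplus\g_T$, with a parabolic $\gt p_X$ of type $X\cap J$ and its nilradical $\gt m_X$. If $X$ is simply laced or $X\cap J=\varnothing$, we attach to it one {\it piece} $(X,X\cap J)$. Otherwise we attach a piece $(X,Y)$ for each connected component $Y$ of $X\cap J$; recall that the involution of such an $X$ is trivial. We speak of $S$-pieces and $T$-pieces.

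For a piece $a=(X,Y)$, let $\g_a\supset\gt p_a\supset\gt m_a$ be a copy of $\g_X\supset\gt p_X\supset\gt m_X$. Let $\gt l_a\subset\gt p_a$ be the standard semisimple subalgebra of type $Y$. The $\gt l_a$ of the $S$-pieces add up to $\gt l$, and so do those of the $T$-pieces. The projections $\gt p_a\to\gt l_a$ therefore give two homomorphisms $\pi_S,\pi_T:\bigoplus\gt p_a\to\gt l$. In $\gt d=\bigoplus\g_a$ consider
\[
\gt r=\Big\{x\in\bigoplus\gt p_a\ \Big|\ \pi_Sx=\pi_Tx\Big\},\qquad \gt a=\gt r\cap\bigoplus(\gt m_a\oplus\gt l_a).
\]
Then $\gt a$ is an ideal of $\gt r$. Let $D$ be the adjoint group of $\gt d$ and $R\subset D$ the connected subgroup with Lie algebra $\gt r$.

Let $\kappa$ be the invariant form on $\gt l$ for which the long roots of each simple factor have square length $2$. Choose a nondegenerate invariant form on each $\g_a$ that restricts on $\gt l_a$ to $\kappa$ for $S$-pieces and to $-\kappa$ for $T$-pieces. This is possible because either $\g_a$ is simply laced or $\gt l_a$ has at most one simple factor. (The pieces are introduced for this purpose; they take the place of symmetrisability.) For the resulting form $(\,,)$ on $\gt d$ we have $\gt r=\gt a^\perp$.

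{\it Step 2: $\dim(\gt a\cap g\gt a)\ge2c+s_2$ for all $g\in D$.} The argument is modelled on the theory of stable pieces \cite{Lus,LY}. Let $H_D\subset D$ be the standard maximal torus, $\gt t$ its Lie algebra, and $w\in D$ a representative of the longest Weyl group element. Take $g=tw$ with $t\in H_D$.

Let $I\subset J$ be the union of the cycles and the segments with two loops. It is stable under $i_S$ and $i_T$. The permutation $i_Ti_S$ has two orbits on each cycle and one on each such segment. So the vectors $y\in\langle\alpha^\vee\mid\alpha\in I\rangle$ with $i_Sy=i_Ty$ form a space of dimension $2c+s_2$. The diagonal vector $(y,y)$ lies in $\gt a$, and so does $g(y,y)=(-i_Sy,-i_Ty)$. This proves the inequality on $H_Dw$.

The dimension in question is upper semicontinuous and constant on double cosets $RgR$. It remains to show that $RH_DwR$ is dense. For this it suffices that $\gt r+\gt t+g\gt r=\gt d$ for generic $t$, or equivalently that
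\[
\gt a\cap g\gt a\cap\gt t^\perp=0 .
\]
Let $x$ lie in this intersection, so $x$ is a sum of root vectors. Suppose that a positive root $\gamma$ occurs in $x$ in an $S$-piece $a$. Then $-i_S\gamma$ occurs in $g^{-1}x\in\gt a$ in the same piece. Being negative, it is a root of $\gt l_a$, so it occurs with the same coefficient in a $T$-piece of $g^{-1}x$. Hence $\gamma'=i_Ti_S\gamma$ occurs in $x$ in that $T$-piece. Being positive, $\gamma'$ is a root of $\gt l$, so it occurs with the same coefficient in an $S$-piece of $x$.

We obtain a self-map of the finite set of such pairs $(a,\gamma)$. It is injective, since $i_S\gamma$ determines $a$, so it is a permutation. At each step the coefficient is multiplied by a constant times $\gamma'(t)/\gamma(t)$, where $\gamma$ is evaluated in its $S$-piece and $\gamma'$ in its $T$-piece. The product around a cycle of the permutation must be $1$. But it is a constant times a nontrivial character of $H_D$, and only finitely many cycles are possible. So for generic $t$ no positive root occurs in an $S$-piece. Symmetrically, no negative root occurs in a $T$-piece. Now $\pi_Sx=\pi_Tx$ forces $x=0$.

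{\it Step 3: degeneration.} For $\xi\in\gt d$, Step 2 bounds from below the dimension of the kernel of
\[
\gt a\to\gt d/\gt a,\qquad x\mapsto\varepsilon^{-1}(\exp(\varepsilon\operatorname{ad}\xi)x-x).
\]
Letting $\varepsilon\to0$, we see that $\gt a_\xi=\{x\in\gt a\mid[\xi,x]\in\gt a\}$ has dimension at least $2c+s_2$.

By semicontinuity we may assume that $f$ is the restriction of a generic $\tilde f\in(\g_S\oplus\g_T)^*$. Choose $\xi$ so that $(\xi_a,\cdot)=\tilde f|_{\g_X}$ for every piece $a=(X,Y)$. Let $\sigma:\gt d\to\g_S\oplus\g_T$ add up the copies of each $\g_X$, and let $\iota:\g_S\oplus\g_T\to\gt d$ be the diagonal embedding. Then $\sigma(\gt a)\subset\q_\circ$ and $\iota(\q)\subset\gt r$. For $x\in\gt a_\xi$ and $y\in\q$,
\[
f([\sigma x,y])=(\xi,[x,\iota y])=([\xi,x],\iota y)=0 .
\]
Thus $\sigma(\gt a_\xi)\subset\q^f\cap\q_\circ$.

Finally, we check that $\sigma$ is injective on $\gt a_\xi$. Let $\sigma x=0$. Only the components $X$ carrying several pieces need attention. For such an $X$ the $\gt l_a$ are independent, so each $x_a$ lies in $\gt m_X$. The functionals $\tilde f([x_a,\cdot])$ on $\gt p_X$ add up to zero. Each of them factors through its own quotient $\gt l_a$, because $[\xi_a,x_a]\in\gt m_a\oplus\gt l_a$. Hence each is zero. So $x_a$ stabilises the restriction of $\tilde f$ to a Borel subalgebra of $\g_X$ contained in $\gt p_X$. This Borel subalgebra is Frobenius by Lemma~\ref{slice}, since the involution of $X$ is trivial. As $\tilde f$ is generic, $x_a=0$.
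\end{proof}

\subsection{Proofs of Proposition~\ref{key} and Theorem~\ref{main}}

\begin{proof}[Proof of Proposition~\ref{key}]
We begin in the setting of \S\ref{double}. There $N\simeq E_S\cap E_T$ has dimension $c+s_2$: the intersection has a basis consisting of the sums of the vertices of the components contained in $J$.

Let $f\in\Sigma^\circ$. The equation in \eqref{stab} has a solution $x\in\h_\circ$ exactly when $C_f(v,N_\circ)=0$. These solutions form an affine space of dimension $|J|-k+d$. A cycle contributes $1$ to this number and a segment contributes $0$, so it equals $c$. Thus
\[
\dim(\q^f\cap\q_\circ)=c+\dim\{v\in N\mid C_f(v,N_\circ)=0\},
\]
and Lemma~\ref{lower} gives $C_f(N,N_\circ)=0$.

Next, for generic $f\in\q^*$ the $\Phi_f$-orthogonal complement $\q_\circ^\perp\subset\q$ is isotropic. Indeed, by Rosenlicht's theorem it is spanned by the differentials of rational $Q_\circ$-invariants on $\q^*$. Since $Q_\circ$ has no nontrivial characters, these are quotients of polynomial invariants. The image of $Q_\circ$ in $Q$ is normal with a torus as quotient, so the polynomial invariants are sums of $Q$-semi-invariants. Semi-invariants Poisson-commute: the bracket of two non-proportional irreducible ones is divisible by both and has smaller degree than their product. This proves isotropy. By Lemma~\ref{slice}, it holds for generic $f\in\Sigma^\circ$ too.

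Take such an $f$, and let $v,v'\in N_\circ$. As $C_f(v,N)=0$, there is $x\in\h$ with $\langle x,\wt(\cdot)\rangle+C_f(v,\cdot)=0$. Then $x+\hat v\in\q_\circ^\perp$. Choose $x'$ for $v'$ in the same way. Since $\hat v\in\q_\circ$,
\[
0=\Phi_f(x'+\hat v',x+\hat v)=\Phi_f(x'+\hat v',x)=-\langle x,\wt(v')\rangle=C_f(v,v').
\]
Lemma~\ref{slice}, applied to $\q_\circ$, now shows that $\ind\q_\circ=|J|-k+2d$ over $\mathbb C$.

Return to arbitrary $\bbk$ and $H$. The minors of $\Phi_f$ on $\q_\circ$ are polynomials in $f$ with integer coefficients. Hence every stabiliser in $\q_\circ$ over $\bbk$ has dimension at least $|J|-k+2d$. For the pull-back of $f\in\Sigma^\circ$, Lemma~\ref{slice} gives the dimension $|J|-k+d+\dim\ker(C_f|_{N_\circ})$. Since $\dim N_\circ=d$, the form $C_f|_{N_\circ}$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $N\subset N_\circ$, so Lemma~\ref{slice} and Proposition~\ref{key} give
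\[
\ind\q=\dim\h-k+2\dim(E_S\cap E_T).
\]
This is \eqref{tyj}, because $k=\dim E_S+\dim E_T$. If the $\bar\alpha$ are independent, then $\dim(E_S\cap E_T)=c+s_2$, and \eqref{graph} follows from \eqref{arcs}.
\end{proof}

\section{Counting Frobenius seaweeds in type {\sf A}}\label{count}

Now let $\operatorname{char}\bbk=0$. Standard seaweeds in $\gt{sl}_n$ correspond to ordered pairs $(\un a\,|\,\un b)$ of compositions of $n$. Here we use the graph of \cite{dk}, with vertices $1,\dots,n$. Each part of $\un a$ occupies an interval, and vertices that are symmetric in this interval are joined by an upper arc. The parts of $\un b$ give the lower arcs. By \cite{dk}, the seaweed is Frobenius if and only if this graph is a single segment. Let $F_n$ be the number of such pairs. Table~\ref{tab} is taken from \cite{oeis}, where these graphs are called contractible tight meanders.

\begin{table}[htb]
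\small
\begin{tabular}{c|l}
$n$ & $F_n$\\ \hline
1--14 & 1, 2, 6, 14, 34, 68, 150, 296, 586, 1140, 2182, 4130, 7678, 14368\\
15--22 & 26068, 48248, 86572, 158146, 281410, 509442, 901014, 1618544\\
23--28 & 2852464, 5089580, 8948694, 15884762, 27882762, 49291952\\
29--33 & 86435358, 152316976, 266907560, 469232204, 821844316
\end{tabular}
\vskip1ex
\caption{The numbers $F_n$ for $n\le33$}\label{tab}
\end{table}

\begin{thm}\label{mono}
{\sf (i)} $F_{n+1}>F_n$ for all $n\ge1$.

{\sf (ii)} There are constants $c_0>0$, $\lambda>5/3$ and $0<\theta<\lambda$ such that $F_n=c_0\lambda^n+O(\theta^n)$.
\end{thm}

We write $\ll$ for coefficientwise inequality of power series, and put $\mu=5/3$.

\subsection{Codes and bricks}
A {\it cut} of a composition of $n$ is a partial sum lying strictly between $0$ and $n$. In a Frobenius pair, $\un a$ and $\un b$ have no common cut. Together they have exactly two odd parts, one for each end of the segment.

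For a pair without common cuts, list all the cuts in increasing order and group them into maximal {\it runs} belonging to the same composition. The {\it code} of the pair is
\[
(g_0,\rho_1,g_1,\dots,\rho_t,g_t).
\]
Here $\rho_i$ is the composition, possibly empty, formed by the differences of consecutive cuts in the $i$-th run. The {\it gaps} $g_i\ge1$ are the distances from $0$ to the first run, between consecutive runs, and from the last run to $n$. We call $n$ the size of the code. A code determines the pair up to interchanging $\un a$ and $\un b$, so there are $F_n/2$ Frobenius codes of size $n\ge2$. For $t\ge1$, the parts of $\un a$ and $\un b$ are $g_0$, $g_t$, the parts of the $\rho_i$, and the {\it covering parts} $g_{i-1}+|\rho_i|+g_i$.

For $n\ge2$ write $F_n=r_n+e_n$, where $r_n$ counts the Frobenius pairs having a gap equal to $1$. A {\it brick} is a Frobenius code with $t\ge1$, $g_0=g_t=1$ and all other gaps greater than $1$. Let $M(x)=\sum m_jx^j$, where $m_j$ is the number of bricks of size $j+1$. Define $A(x)$ in the same way for the Frobenius codes with $t\ge1$ in which $g_t$ is the only gap equal to $1$.

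\begin{lm}\label{bricks}
We have
\begin{equation}\label{renewal}
2x+\sum_{n\ge2}r_nx^n=\frac{2x(1+A(x))^2}{1-M(x)},
\end{equation}
and $M(x)\gg x+x^4+3x^6+4x^8+13x^{10}$.
\end{lm}
\begin{proof}
Suppose that $g_i=1$. The graph is then obtained from the graphs of $(g_0,\dots,g_i)$ and $(g_i,\dots,g_t)$ by gluing the last vertex of the former to the first vertex of the latter. Both these vertices have degree at most $1$. So the result is a segment if and only if both graphs are. Splitting a code at all its unit gaps gives \eqref{renewal}.

The pair $(1,1\,|\,2)$ gives a brick of size $2$. Write $[\un u\,|\,\un v]$ for the pair $(1,2\un u\,|\,2\un v,1)$, where $2\un u$ is $\un u$ with all parts doubled. Tracing the arcs shows that the following pairs give bricks:
\begin{align*}
j=4:&\quad[2|2];\\
j=6:&\quad[3|3],\ [1,2|3]^*;\\
j=8:&\quad[4|4],\ [2,2|4]^*,\ [1,3|3,1];\\
j=10:&\quad[5|5],\ [1,4|5]^*,\ [2,3|5]^*,\ [3,2|5]^*,\ [2,1,2|5]^*,\\
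&\quad[1,4|3,2]^*,\ [1,4|4,1],\ [3,2|2,3].
\end{align*}
Each starred pair gives a second brick by reversing its code.
\end{proof}

\subsection{Pairs without unit gaps}
Compositions with exactly $j$ odd parts have generating function
\[
w_j(x)=\frac{x^j(1-x^2)}{(1-2x^2)^{j+1}} .
\]
For $i\ge1$, the coefficient of $x^{2i}$ is $2^{i-1}$ in $w_0$ and $2^{i-3}i(i+3)$ in $w_2$. For $i\ge0$, the coefficient of $x^{2i+1}$ in $w_1$ is $2^{i-1}(i+2)$. Counting all pairs with two odd parts, we get
\begin{equation}\label{crude}
F_n\le2^{n-5}(n+3)^2 .
\end{equation}

Consider an initial segment $(g_0,\rho_1,\dots,g_i)$, $i<t$, of a Frobenius code, and suppose that its gaps and the parts of its runs are all even. Dividing by $2$ gives another code. Let $\mathcal P$ be the set of all codes obtained in this way, and let $P(y)$ be its generating function by size.

\begin{lm}\label{prefix}
$P(9/25)<1.58$.
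\end{lm}
\begin{proof}
Take a code in $\mathcal P$ with last gap $j$. Delete from its graph the arcs of the last part $j$. Every component of the remaining graph contains one of the last $j$ vertices. Otherwise, replacing each vertex $v$ of that component by $2v-1$ and $2v$ would give a proper union of components of the original Frobenius graph.

If $j=1$, the code is therefore Frobenius. If $j=2$, then either it is Frobenius or its graph is a single cycle. In the latter case all parts are even, and the code is the double of a Frobenius code.

Let $\Psi(y)=y+\frac12\sum_{m\ge2}F_my^m$ count the Frobenius codes. The pairs $(1,m-1\,|\,m)$ with $m\ge4$, and $(2,m-2\,|\,m)$ with odd $m\ge5$, are Frobenius and have last gap at least $3$. So the codes in $\mathcal P$ with $j\le2$ contribute at most
\[
P_2(y)=\Psi(y)-\frac{y^4}{1-y}-\frac{y^5}{1-y^2}+\Psi(y^2).
\]
A code in $\mathcal P$ with $j\ge3$ is either a single gap, or a shorter code in $\mathcal P$ followed by a run and a gap. Hence
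\[
P(y)\ll P_2(y)+\frac{y^3}{1-y}+\frac{y^3}{1-2y}\,P(y).
\]
Put $y=0.36$. Table~\ref{tab}, together with \eqref{crude} for $m\ge34$, gives $\Psi(y)<1.12$ and $\Psi(y^2)<0.156$. The two subtracted terms add up to more than $0.033$. Also $y^3/(1-y)=0.0729$ and $y^3/(1-2y)<0.1667$. So $P(y)<1.3159/0.8333<1.58$.
\end{proof}

\begin{lm}\label{error}
$e_n\le11.9\,\mu^n$ for all $n\ge2$.
\end{lm}
\begin{proof}
Take a Frobenius code with all gaps at least $2$. Let $d_i$ be the number of odd integers among the parts of $\rho_i$ and its covering part. Then $g_i\equiv g_{i-1}+d_i\pmod2$. Runs with $d_i=0$, $1$, $2$ are counted by $w_0$, $Z=w_0+w_1$ and $w_1+w_2$, respectively. Since there are two odd parts, there are two cases.
\begin{itemize}
\item One run has $d_i=2$, all other runs have $d_i=0$, and all gaps are even.
\item The odd gaps form a nonempty consecutive stretch. On each side, this stretch either reaches the end of the code or is bounded by a run with $d_i=1$. All other runs have $d_i=0$.
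\end{itemize}
A stretch of odd gaps is counted by $O=G/(1-w_0G)$, where $G=x^3/(1-x^2)$. Writing $P=P(x^2)$ and $B=Z^2O+w_1+w_2$, we obtain
\begin{equation}\label{maj}
\tfrac12\sum e_nx^n\ll(1+PZ)^2O+P^2(w_1+w_2)=O+2P\cdot ZO+P^2B .
\end{equation}
With $\Lambda=1-2x^2-x^3$, a direct calculation gives
\[
\Lambda O=x^3-\frac{x^5}{1-x^2},\qquad \Lambda ZO=x^3+\frac{x^4}{1-2x^2},\qquad \Lambda B=(x+x^3)Z .
\]
So the coefficients of $O$, $ZO$ and $B$ satisfy recurrences $z_n=2z_{n-2}+z_{n-3}+h_n$ with explicit $h_n$. We claim that $z_n\le C\mu^n$ with $C=0.216$, $0.28$ and $1.94$, respectively.

As $2\mu^{-2}+\mu^{-3}=0.936$, the induction step works whenever $h_n\le0.064\,C\mu^n$. This holds for $n\ge4$, $n\ge17$ and $n\ge21$, respectively. (For $B$ and $i\ge2$ we have $h_{2i+1}=3\cdot2^{i-2}$ and $h_{2i+2}=2^{i-2}(3i+5)$.) It remains to inspect the initial terms. The series $O$ begins with $x^3$. The coefficients of $ZO$ for $3\le n\le16$ are
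\[
1,1,2,5,5,16,15,45,46,121,137,320,395,841,
\]
and those of $B$ for $1\le n\le20$ are
\[
1,1,4,7,12,29,37,98,115,301,352,877,1053,2474,3079,6833,8824,18601,24865,50122 .
\]
They satisfy the claim; the tightest cases are $n=10$ for $ZO$ and $n=14$ for $B$. Now \eqref{maj} and Lemma~\ref{prefix} give
\[
e_n\mu^{-n}\le2\,(0.216+2\cdot1.58\cdot0.28+1.58^2\cdot1.94)<11.9 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mono}]
(i) Table~\ref{tab} covers $n\le32$, so let $n\ge33$. By Lemma~\ref{bricks},
\[
r_{n+1}-r_n\ge r_{n-3}+3r_{n-5}+4r_{n-7}+13r_{n-9}.
\]
Put $u_n=r_n\mu^{-n}$. The right-hand side is at least $v_n\mu^n$, where
\[
v_n=0.216\,u_{n-3}+0.2332\,u_{n-5}+0.1119\,u_{n-7}+0.131\,u_{n-9}.
\]
Hence $u_{n+1}\ge0.6\,(u_n+v_n)$, and Lemma~\ref{error} gives $F_{n+1}-F_n\ge(v_n-11.9)\mu^n$. It suffices to prove that $v_n\ge12.2$.

By Table~\ref{tab} and Lemma~\ref{error}, the numbers $u_{24},\dots,u_{33}$ are at least
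\[
12.2,\ 13.5,\ 15.1,\ 16.6,\ 18.3,\ 19.9,\ 21.7,\ 23.5,\ 25.4,\ 27.3 .
\]
This gives $v_n\ge12.2$ for $33\le n\le36$. If $u_n\ge18.3$ and $v_n\ge12.2$, then $u_{n+1}\ge18.3$. If $n\ge37$ and $u_j\ge18.3$ for $28\le j\le n$, then $v_n\ge0.692\cdot18.3>12.2$. Induction completes the proof.

(ii) The parity analysis used for \eqref{maj} also gives
\[
M\ll x(w_0+w_0^2O),\qquad A\ll(1+PZ)Ow_0+PZ .
\]
So $M$, $A$ and $\sum e_nx^n$ converge for $|x|<3/5$. The polynomial in Lemma~\ref{bricks} exceeds $1$ at $x=3/5$. Hence $M(x_0)=1$ for a unique $x_0\in(0,3/5)$. The coefficients of $M$ are nonnegative and $m_1>0$, so $x_0$ is a simple zero of $1-M$ and is its only zero in $|x|\le x_0$. Now \eqref{renewal} gives the assertion, with $\lambda=1/x_0$ and $c_0=2(1+A(x_0))^2/M'(x_0)$.
\end{proof}

\noindent{\bf Concluding remarks.} {\sf 1)} By Remark~\ref{two}, characteristic $2$ requires a different index formula. We do not have one.

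{\sf 2)} Table~\ref{tab} suggests that $\lambda$ is close to $1.75$. We know no closed expression for it.

\end{document}
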